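\documentclass[cleveref,a4paper,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,tikz}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\crg}{\operatorname{cr}}
\newcommand{\cra}{\operatorname{cr_a}}
\newcommand{\uncut}{\operatorname{uncut}}
\hideLIPIcs\nolinenumbers

\begin{document}
\title{Hardness of Approximating the Crossing Number One Crossing Away from Planarity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{One Crossing Away from Planarity}
\authorrunning{Claude}
\maketitle

\begin{abstract}
The crossing number is NP-hard to compute for almost planar graphs [Cabello and Mohar, 2013], even with only three vertices of high degree [Hlin\v{e}n\'y, 2025]. These reductions do not rule out an approximation scheme. We prove that hardness of approximation sets in with the very first crossing. It is NP-hard to approximate the crossing number within any factor below $290/289$ for graphs with polynomially bounded edge weights which are given together with a drawing that has a \emph{single} crossing. Consequently, for simple unweighted graphs, the problem has no PTAS on any minor-closed class containing all graphs of crossing number one, unless P\,=\,NP. Every other minor-closed class consists of clique-sums of planar graphs and graphs of bounded tree-width. If one weighted edge may be crossed repeatedly, the problem becomes as hard as Min-UnCut, and so has no constant-factor approximation. The same then holds for simple graphs obtained from a planar graph by identifying two vertices. Whether unweighted almost planar graphs admit a PTAS is left open.
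\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{crossing number} $\crg(G)$ is the least number of edge crossings in a drawing of the graph $G$ in the plane. Computing it is NP-hard~\cite{GJ}, and much work has gone into finding out how close to planarity the hardness begins. For exact computation the answer is known. A graph is \emph{almost planar} if it has an edge whose deletion leaves a planar graph.

\begin{theorem}[Cabello and Mohar~\cite{CM13}, Hlin\v{e}n\'y~\cite{H25}]\label{thm:known}
It is NP-hard to compute $\crg(G+uv)$ for planar $G$, even if only three vertices of $G$ have degree greater than~$3$.
\end{theorem}

If $G$ has maximum degree $3$, the problem is polynomial~\cite{Riskin,CM11}. An earlier reduction~\cite{CM11} proved NP-hardness for \emph{weighted} almost planar graphs, with exponential weights and a heavy added edge. In a weighted graph, an edge of weight $t$ stands for $t$ parallel edges. Exact hardness is also known for bounded path-width~\cite{HK}.

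Much less is known about approximation. Almost planar graphs of maximum degree $\Delta$ admit a $\lfloor\Delta/2\rfloor$-approximation~\cite{HS06,CM11}. There are algorithms for apex graphs~\cite{CHM} and for densely embedded toroidal graphs~\cite{HS07}, again with ratios depending on~$\Delta$. The reductions behind \Cref{thm:known} hide the answer in a lower-order term, and so give no constant gap. Cabello~\cite{Cab} did prove a constant gap, but his instances contain an arbitrary instance of Multiway Cut as a subgraph. We know of no published inapproximability result for a proper minor-closed class. One could therefore hope that the crossing number has approximation schemes near planarity, as many other problems do. We show that it does not.

\subparagraph*{A single crossing. }
Our main result concerns the mildest possible departure from planarity.

\begin{theorem}\label{thm:one}
Let $G$ be a graph with polynomially bounded edge weights, given with a drawing in which there is exactly one crossing point. For every $\alpha<290/289$, it is NP-hard to approximate $\crg(G)$ within the factor~$\alpha$.
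\end{theorem}

The given drawing is expensive because its two crossing edges are heavy. A good drawing avoids this crossing at the price of many light ones, and the difficulty is to choose those.

The theorem has a counterpart for the anchored crossing number of~\cite{CM13}, in which prescribed vertices have to lie on the boundary of a disk in a prescribed cyclic order. Instances of the following kind are essentially the twisted planar tiles of~\cite{HD}.

\begin{corollary}\label{cor:anch}
For every $\alpha<290/289$, it is NP-hard to approximate the anchored crossing number within the factor $\alpha$, even for graphs with four anchors which become anchored planar when two of the anchors are exchanged.
\end{corollary}

Four anchors are needed here, since exchanging two out of three anchors only mirrors the disk. The proof is given at the end of \Cref{sec:main}.

\subparagraph*{A single crossed edge. }
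If we allow many crossings in the given drawing, but all on one edge, the gap becomes unbounded. \emph{Min-UnCut} asks for a bipartition of the vertices of a graph with the fewest edges inside the parts.

\begin{theorem}\label{thm:edge}
Let $G$ be a graph of maximum degree $3$ with polynomially bounded edge weights, and let $e$ be an edge such that $G-e$ is planar. An $\alpha$-approximation algorithm for $\crg(G)$ on such inputs yields an $(\alpha+\varepsilon)$-approximation algorithm for Min-UnCut, for every $\varepsilon>0$. Hence, by~\cite{OAI}, it is NP-hard to approximate $\crg(G)$ within any constant factor.
\end{theorem}

\subparagraph*{Back to simple unweighted graphs. }
Weights are only a convenient language, and both theorems have consequences for ordinary graphs.

\begin{corollary}[of \Cref{thm:one,thm:edge}]\label{cor:minor}
For simple unweighted graphs, it is NP-hard to approximate the crossing number
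\begin{itemize}
\item[a)] within any factor below $290/289$, on minors of graphs of crossing number at most one;
\item[b)] within any constant factor, on graphs obtained from a planar graph by identifying two vertices, that is, by contracting the added edge of an almost planar graph.
\end{itemize}
\end{corollary}

\begin{proof}
For a weighted graph $G$, let $G^\sharp$ be the simple graph in which every edge of weight $t$ is replaced by $t$ paths of length two. Neither this operation nor subdividing a weighted edge changes the crossing number, and drawings can be converted efficiently (\Cref{sec:prelim}).

a) Take $G$ as in \Cref{thm:one}, with crossing edges $e$ and $f$. Let $G_0$ arise by subdividing each of $e,f$ once. Let $G_1$ arise by subdividing each of them twice, so that the crossing lies on the two middle edges, and by resetting the weights of the middle edges to~$1$. Then $\crg(G_1^\sharp)\le1$. Contracting the two paths that replace the middle edges turns $G_1^\sharp$ into $G_0^\sharp$, and $\crg(G_0^\sharp)=\crg(G)$.

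b) Take $G$ and $e$ as in \Cref{thm:edge}, and let $G_0$ arise by subdividing $e$ with a vertex~$z$. Splitting $z$ into two vertices, one for each half of $e$, makes $G_0^\sharp$ planar. Again $\crg(G_0^\sharp)=\crg(G)$.
\end{proof}

The graphs in b) are both apex and toroidal. So, unless P\,=\,NP, no algorithm for either class achieves a constant ratio independent of the degrees.

Part a) covers almost all minor-closed classes. Robertson and Seymour~\cite{RS} proved that if $H$ can be drawn with at most one crossing, then every graph without an $H$-minor is obtained by clique-sums of order at most $3$ from planar graphs and graphs of tree-width bounded in terms of~$H$. This gives the following.

\begin{corollary}\label{cor:classes}
Assume P\,$\ne$\,NP. If the crossing number has a PTAS on a minor-closed class $\mathcal G$, then the members of $\mathcal G$ are clique-sums of order at most $3$ of planar graphs and graphs of bounded tree-width.
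\end{corollary}

\begin{proof}
By \Cref{cor:minor}\,a), $\mathcal G$ misses a graph of crossing number at most one. Apply~\cite{RS}.
\end{proof}

Several ingredients of our proofs have predecessors. A heavy frame whose faces serve as labels for a light graph is the device of~\cite{Cab}. The link between placing chords on the two sides of a line and cut problems is classical~\cite{BZ}. Obtaining a non-submodular cost from three mutually adjacent labels goes back to the hardness proof for Multiway Cut~\cite{DJPSY}. The main new ingredients are a planar crossover whose cost is negligible, and a planar test which simulates a Max-Cut constraint.

\section{Basic Definitions and Tools}\label{sec:prelim}

\subparagraph*{Drawings. }
A \emph{drawing} represents vertices by distinct points and edges by simple polygonal arcs which avoid the other vertices. Interiors of edges meet in finitely many points, two edges at a time and transversally. Edge weights are positive integers, and a crossing of edges of weights $t$ and $t'$ counts $tt'$ times. An \emph{$\alpha$-approximation algorithm} runs in polynomial time and outputs a drawing of $G$ with at most $\alpha\crg(G)$ crossings, counted in this way.

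Subdividing an edge into edges of the same weight does not change the crossing number. Neither does replacing an edge of weight $t$ by $t$ paths of length two, since all these paths can be redrawn along the least crossed one (see, e.g.,~\cite{Cab}).

An \emph{anchored graph} $(H,A)$ is a graph with a cyclic sequence $A$ of some of its vertices. An \emph{anchored drawing} lies in a closed disk and meets its boundary exactly in the vertices of $A$, in this order. The least number of crossings in such a drawing is $\cra(H,A)$, and $(H,A)$ is \emph{anchored planar} if this number is zero.

\subparagraph*{Cuts. }
For a graph $\Gamma$ with $m$ edges, $\uncut(\Gamma)$ is the least number of edges inside the parts of a bipartition of $V(\Gamma)$. The maximum cut of $\Gamma$ has size $m-\uncut(\Gamma)\ge m/2$. We use the following two results, both for unweighted graphs.

\begin{theorem}[H\aa stad~\cite{Has}; see also~\cite{TSSW,CST}]\label{thm:maxcut}
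For every $\rho>16/17$, it is NP-hard to find a cut whose size is at least $\rho$ times the maximum.
\end{theorem}

\begin{theorem}[\cite{OAI}]\label{thm:uncut}
For every constant $\alpha>1$, it is NP-hard to approximate Min-UnCut within the factor~$\alpha$.
\end{theorem}

\Cref{thm:uncut} comes from a recent preprint; it was previously known under the Unique Games Conjecture~\cite{KKMO}. It is needed only for the last sentence of \Cref{thm:edge} and for \Cref{cor:minor}\,b).

\subparagraph*{Circuits. }
A \emph{circuit} is a loopless multigraph $Q$ with polynomially bounded edge weights, whose vertices are divided into \emph{variables} and \emph{tests}. Every test has four edges, which are linearly ordered and lead to variables. Some of the edges between variables are declared \emph{twisted}. We first lay out a circuit along a closed curve. In this auxiliary picture an edge may also cross itself.

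\begin{lemma}\label{lem:layout}
Given a circuit $Q$, one can construct in polynomial time a picture of $Q$ in the plane, a simple closed curve $C$ whose sides are called upper and lower, and an arc $\sigma\subseteq C$, with these properties.
\begin{itemize}
\item[a)] Every vertex lies on $C$, and its edges leave it to the upper side. At a test they do so in the prescribed order from left to right.
\item[b)] Every crossing lies on $C$. It involves two strands, and both pass there from one side of $C$ to the other.
\item[c)] All other common points of $C$ and the edges are transversal intersections.
\item[d)] The arc $\sigma$ contains no vertex and no crossing. Each twisted edge meets $\sigma$ exactly once, and the other edges avoid~$\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Place the vertices on the negative $x$-axis. Start every edge, at both ends, with a short stub going upwards, and respect the prescribed orders. For an untwisted edge, join the two stubs by two segments in the half-plane $x<0$. Number the twisted edges $1,\dots,k$. For the $i$-th one, join its stubs by the polygonal path through
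\[(0,i),\quad(i,i),\quad(i,-i),\quad(0,-i).\]
These paths are disjoint in the half-plane $x\ge0$. Let $\sigma$ be the segment from $(\frac12,0)$ to $(k+\frac12,0)$.

Perturb the picture into general position, so that vertices and crossings have distinct negative $x$-coordinates and no strand is horizontal at a crossing. Take a generic $x$-monotone polygonal path which starts to the left of the picture, passes horizontally through each vertex and each crossing, and ends with~$\sigma$. Close it up around the picture to get~$C$. Every edge consists of a bounded number of segments, so the whole picture has polynomial size.
\end{proof}

\section{Main Proof: the Hardness Reductions}\label{sec:main}

\subparagraph*{Informal outline. }
The curve $C$ becomes a very heavy cycle. A Boolean value is stored in a \emph{switch}, a pair of interleaving chords of the cycle. The chords are heavy enough never to cross each other, so they lie on opposite sides, and there are two ways to arrange this. Light \emph{wires} join chords of different switches. A wire whose ends lie on opposite sides has to cross the cycle, and this is the only cost that matters.

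A crossover gadget normally destroys a gap, because there are many crossovers and each contributes to the optimum. Ours contributes almost nothing. It is planar as constructed. When its two signals take different values, a wire has to cross a chord, but this is far cheaper than crossing the cycle. Thus a planar graph can impose equality constraints along the edges of an arbitrary graph.

A twisted edge imposes an inequality constraint, and makes one crossing on $\sigma$ in the given drawing. With many twisted edges we obtain Min-UnCut. With only one we would obtain a minimum $s$--$t$ cut problem, which is easy. To prove \Cref{thm:one} we therefore use the single twisted edge to create two opposite constants, and feed them into planar tests.

\subparagraph*{The construction in detail. }
Let $Q$ be a circuit laid out as in \Cref{lem:layout}. We build a weighted graph $G(Q)$ together with its \emph{reference drawing}. The weights $c$ and $W$ are fixed below.

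A \emph{switch} consists of four vertices $q_1,q_2,q_3,q_4$ placed on $C$ from left to right, an \emph{upper chord} $q_1q_3$ drawn on the upper side, and a \emph{lower chord} $q_2q_4$ drawn on the lower side. Chords have weight $c$. To \emph{attach} a strand to a chord means to subdivide the chord with a new vertex, called a \emph{port}, and to end the strand there.

We change the picture in small disjoint disks around its points on $C\setminus\sigma$ as follows; see \Cref{fig:gadgets}.

\begin{itemize}
\item \emph{Variable.} Put a switch there, and attach all edges of the variable to its upper chord.

\item \emph{Intersection of an edge with $C$.} Put a switch there and cut the edge. Attach the upper strand to the upper chord and the lower strand to the lower chord.

\item \emph{Crossing.} Let strand $X$ run from upper left to lower right, and strand $Y$ from lower left to upper right. Put a switch $D$ with vertices $q_1,\dots,q_4$ there. For $j=1,2,3$, put a small switch $D_j$ strictly between $q_j$ and $q_{j+1}$.

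Cut $X$, and attach its upper and lower parts to the upper and lower chord of~$D$. Reroute $Y$ as follows. It arrives from the lower left at the lower chord of $D_1$. It continues from the upper chord of $D_1$ to the upper chord of $D_2$, and then from the lower chord of $D_2$ to the lower chord of $D_3$. It leaves from the upper chord of $D_3$ to the upper right.

No crossing arises: $D_1$ and $D_2$ lie under the upper chord of $D$ while $D_3$ does not, and $D_2$ and $D_3$ lie over the lower chord of $D$ while $D_1$ does not.

\item \emph{Test.} Replace a short arc $qq'$ of $C$ by a \emph{block}. It consists of an upper path $(q,p_0,p_1,p,p_2,q')$, a lower path $(q,r,q')$ and the edge $pr$, all of weight $W$. Above the block add three \emph{free vertices} $y_1,y,y_2$, two \emph{links} $y_1y$ and $yy_2$ of weight $1$, and three \emph{legs} $y_1p_1$, $yp$, $y_2p_2$. The legs get the weight of the first edge of the test. The four edges of the test end, in their order, at $p_0,y_1,y,y_2$. No crossing arises here either.
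\end{itemize}

\begin{figure}[t]
\centering
a)~\begin{tikzpicture}[scale=0.62]\small
\draw[line width=2pt] (0,0)--(11,0);
\draw[blue,very thick] (1,0) arc[start angle=180,end angle=0,x radius=3,y radius=1.5];
\draw[blue,very thick] (4,0) arc[start angle=180,end angle=360,x radius=3,y radius=1.5];
\foreach \x in {2.5,5.5,8.5}{
 \draw[blue,thick] (\x-0.6,0) arc[start angle=180,end angle=0,radius=0.4];
 \draw[blue,thick] (\x-0.2,0) arc[start angle=180,end angle=360,radius=0.4];
 \fill (\x-0.2,0.4) circle (2.5pt); \fill (\x+0.2,-0.4) circle (2.5pt);}
\fill (4,1.5) circle (2.5pt); \fill (7,-1.5) circle (2.5pt);
\draw[red] (2,2.3) node[left]{$X$}--(4,1.5) (7,-1.5)--(9,-2.3) node[right]{$X$};
\draw[red] (1,-2.3) node[left]{$Y$}--(2.7,-0.4) (8.3,0.4)--(10,2.3) node[right]{$Y$};
\draw[red] (2.3,0.4) to[bend left=30] (5.3,0.4) (5.7,-0.4) to[bend right=30] (8.7,-0.4);
\node at (0.8,-0.4){$q_1$}; \node at (3.6,-0.4){$q_2$};
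\node at (7.4,0.4){$q_3$}; \node at (10.2,0.4){$q_4$};
\end{tikzpicture}\hfill
b)~\begin{tikzpicture}[scale=0.72]\small
\draw[line width=2pt] (-0.6,0)--(0,0) (6,0)--(6.6,0);
\draw[very thick] (0,0)--(0.7,0.6)--(1.7,0.9)--(3,1)--(4.3,0.9)--(6,0)--(3,-1)--(0,0) (3,1)--(3,-1);
\draw[red] (1.7,1.9)--(3,2)--(4.3,1.9) (0.7,0.6)--(0.7,2.9)
 (1.7,0.9)--(1.7,2.9) (3,1)--(3,2.9) (4.3,0.9)--(4.3,2.9);
\foreach \a/\b in {0/0,0.7/0.6,1.7/0.9,3/1,4.3/0.9,6/0,3/-1,1.7/1.9,3/2,4.3/1.9}
 \fill (\a,\b) circle (2.2pt);
\node at (-0.1,-0.4){$q$}; \node at (6.1,-0.4){$q'$}; \node at (3,-1.35){$r$};
\node at (0.3,0.8){$p_0$}; \node at (1.35,1.15){$p_1$};
\node at (3.25,1.3){$p$}; \node at (4.7,1.1){$p_2$};
\node at (1.35,2){$y_1$}; \node at (3.25,2.3){$y$}; \node at (4.7,2){$y_2$};
\node at (2,0){$F_1$}; \node at (4,0){$F_2$};
\node at (5.8,1.4){$T$}; \node at (5,-1){$B$};
\end{tikzpicture}
\caption{a) The replacement of a crossing, with three small switches inside a large one. b) The replacement of a test. The skeleton is black, chords are blue, and light edges are red.}
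\label{fig:gadgets}
\end{figure}

The remaining arcs of $C$ between consecutive vertices are the \emph{spine edges}, and they have weight $2W$. The spine edges and the blocks form the \emph{skeleton} $S$. The skeleton and the subdivided chords form the \emph{frame} $K$, which is $2$-connected.

The pieces into which an edge of $Q$ has been cut are its \emph{wires}, and they inherit its weight. They form a \emph{chain}, in which consecutive wires end at the two different chords of an \emph{inner switch}. Every inner switch occurs in only one chain, and only once there. Wires, links and legs are the \emph{light} edges. Let $L$ be their total weight, choose any polynomially bounded integer $N\ge 2L+|E(K)|+3$, and put
\[c=N^4,\qquad W=N^7.\]
Let $e$ be the spine edge containing $\sigma$. By construction:
\begin{quote}
$(*)$\quad The reference drawing of $G(Q)$ has one crossing point for every twisted edge of $Q$, it lies on $e$, and there are no other crossings.
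\end{quote}

\subparagraph*{Drawings of the frame. }
We now describe all planar drawings of~$K$.

\begin{lemma}\label{lem:frame}
In a planar drawing of $K$, the skeleton has two \emph{small} faces for every block, namely $F_1$ bounded by $(q,p_0,p_1,p,r)$ and $F_2$ bounded by $(p,p_2,q',r)$. It has two further, \emph{big}, faces, and both are incident with all spine edges. The upper and the lower path of a block border different big faces, and the two chords of a switch lie in different big faces. Conversely, for all blocks and switches, the two ways of doing this can be chosen independently.
\end{lemma}

\begin{proof}
A block is a union of three internally disjoint paths from $p$ to $r$. Only one of its three faces is incident with both $q$ and $q'$. The rest of the skeleton is connected and attached to $q$ and $q'$, so it lies in that face and separates the upper path from the lower one there. Hence $F_1$ and $F_2$ are faces of $S$.

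By Euler's formula exactly two faces remain. Each is bounded by a cycle through all spine edges, in their order along $C$. The ends of a chord are incident with big faces only. The ends of the two chords of a switch interleave on both bounding cycles, so these chords lie in different big faces.

Conversely, each block can be flipped about $q$ and $q'$, and the ends of two chords interleave only if the chords belong to the same switch.
\end{proof}

Given a planar drawing of $K$, call one big face upper and the other lower. A switch has \emph{state} $0$ if its upper chord lies in the upper face, and state $1$ otherwise. A block has state $0$ if its upper path borders the upper face, and state $1$ otherwise. Exchanging the two names complements all states. The state of a variable is that of its switch.

For a block, let $T$ be the big face bordering its upper path and $B$ the other big face. Let $d(F,F')$ be the least total weight of skeleton edges crossed by a curve from the face $F$ of $S$ to the face $F'$, divided by $W$. Then
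\begin{equation}\label{eq:metric}
d(T,B)=2,\qquad d(T,F_j)=d(B,F_j)=d(F_1,F_2)=1\quad(j=1,2),
\end{equation}
and all distances are at most $2$. The two big faces are at distance $2$ also when there are no blocks. We extend $d$ to vertices. A port or a free vertex is represented by the face of $S$ containing it. For a vertex of $S$ we take the minimum over its incident faces.

A \emph{configuration} is a choice of states for all switches and blocks, and of a face of $S$ for every free vertex. The \emph{length} of a light edge is the distance between its ends. The \emph{cost} of a set of light edges is the sum of their lengths multiplied by their weights, and the cost of the configuration is that of all light edges. It is at most $2L$. Let $\mu(Q)$ be the minimum cost of a configuration.

\begin{lemma}\label{lem:cost}
From a drawing of $G(Q)$ with $x$ crossings one can compute in polynomial time a configuration of cost at most $x/W$. Moreover,
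\[W\mu(Q)\ \le\ \crg(G(Q))\ \le\ W\bigl(\mu(Q)+2/N\bigr).\]
\end{lemma}

\begin{proof}
If $x\ge c^2=NW$, any configuration will do, since $2L<N$. Otherwise no two edges of the frame cross, because each has weight at least $c$. By \Cref{lem:frame} the drawing then defines a configuration. A light edge of weight $w$ and length $\ell$ contributes at least $w\ell W$ through its crossings with the skeleton. This proves the first claim and the lower bound.

For the upper bound take a configuration of cost $\mu(Q)$. Draw $K$ without crossings according to its states, and put the free vertices into their faces. Draw each light edge along a curve which realizes its length. After shortcutting, this curve visits every face of $K$ at most once, and so it crosses every edge of $K$ at most once.

Each face of $K$ is bounded by a cycle. Viewing it as a round disk, we draw the pieces of light edges inside it as straight segments in general position. Then two light edges cross at most once in each of the at most $N$ faces.

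The crossings with the skeleton contribute $W\mu(Q)$. Those between light edges and chords contribute at most $L\cdot N\cdot c\le N^6$. Those among light edges contribute at most $N\cdot L^2\le N^3$. Finally, $N^6+N^3\le 2W/N$.
\end{proof}

\subparagraph*{The cost of chains and tests. }
The geometry is now gone, and it remains to compute~$\mu(Q)$.

\begin{lemma}\label{lem:chain}
Fix the states of the variables and blocks, and the faces of the free vertices. Let $ab$ be an edge of $Q$ of weight $w$, where $a$ is a variable. The minimum cost of its chain over the states of its inner switches is as follows.
\begin{itemize}
\item[a)] Let $b$ be a variable. The minimum is $0$ if $ab$ is untwisted and the states of $a$ and $b$ are equal, or if $ab$ is twisted and they differ. Otherwise it is $2w$.
\item[b)] Let $b$ be a test, and let the chain end at $z\in\{p_0,y_1,y,y_2\}$. The minimum is $w\cdot d(Z,z)$, where $Z=T$ if $a$ has the same state as the block, and $Z=B$ otherwise.
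\end{itemize}
These minima can be attained for all chains simultaneously.
\end{lemma}

\begin{proof}
Consider a wire between two ports. If it avoids $\sigma$ in the reference drawing, then it joins two upper chords or two lower chords. Its length is then $0$ if the two switches have equal states, and $2$ otherwise. If it crosses $\sigma$, then it joins an upper chord to a lower one, and the two cases are exchanged. The chain of a twisted edge contains exactly one wire of the second kind, and other chains contain none. This gives a).

In b), the last wire joins a port on an upper chord to $z$. If all earlier wires have length $0$, then all inner switches have the state of $a$, this port lies in $Z$, and the cost is $w\cdot d(Z,z)$. Otherwise the cost is at least $2w\ge w\cdot d(Z,z)$.

The last claim holds because no inner switch is shared by two chains.
\end{proof}

The legs of a block have length zero precisely when
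\begin{equation}\label{eq:lists}
y_1\in\{T,F_1\},\qquad y\in\{T,F_1,F_2\},\qquad y_2\in\{T,F_2\},
\end{equation}
where we identify a free vertex with its face. In the next lemma, $y$ is pulled towards $B$ but cannot get there. It has to choose between $F_1$ and $F_2$, and so it can follow only one of $y_1$ and~$y_2$.

\begin{lemma}\label{lem:test}
Let $Z_1,Z_2\in\{T,B\}$. Subject to \eqref{eq:lists}, the minimum of
\[2\,d(B,y)+\sum_{j=1}^{2}\bigl(d(Z_j,y_j)+d(y_j,y)\bigr)\]
is $5$ if $Z_1=Z_2=B$, and $4$ otherwise.
\end{lemma}

\begin{proof}
Let $\beta_j=1$ if $Z_j=B$, and $\beta_j=0$ otherwise. Fix $y$ and minimize the $j$-th summand over $y_j\in\{T,F_j\}$. By \eqref{eq:metric} and the triangle inequality, the result is
\begin{align*}
\min\{d(T,y),\,1+d(F_j,y)\}&=d(T,y)&&\text{if }\beta_j=0,\\
\min\{2+d(T,y),\,1+d(F_j,y)\}&=1+d(F_j,y)&&\text{if }\beta_j=1.
\end{align*}
So the total is $4+2\beta_1+2\beta_2$ for $y=T$, it is $4+\beta_2$ for $y=F_1$, and it is $4+\beta_1$ for $y=F_2$. The least of these is $4+\min\{\beta_1,\beta_2\}$.
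\end{proof}

We can now prove the results announced in \Cref{sec:intro}.

\begin{proof}[Proof of \Cref{thm:one}]
Let $\Gamma$ be a graph with $m\ge1$ edges, and put $M=9m+1$. The circuit $Q$ has a variable $x_v$ for each $v\in V(\Gamma)$ and two more variables $s_0,s_1$. Its only twisted edge is $s_0s_1$, of weight $M$. For each edge $uv$ of $\Gamma$ and each $i\in\{0,1\}$ there is a test $t(uv,i)$. Its four edges lead, in this order, to
\[s_i\ \ (\text{weight }M),\qquad x_u\ \ (\text{weight }1),\qquad s_{1-i}\ \ (\text{weight }2),\qquad x_v\ \ (\text{weight }1).\]
By $(*)$, the reference drawing of $G=G(Q)$ has exactly one crossing point.

Consider a configuration of cost less than $M$. All legs and all chains of weight $M$ have cost zero in it. Thus \eqref{eq:lists} holds in every block. By \Cref{lem:chain}\,a), the states of $s_0$ and $s_1$ differ, and we name the big faces so that $s_i$ has state $i$. Since $d(T,p_0)=0$ and $d(B,p_0)=1$, \Cref{lem:chain}\,b) shows that the block of $t(uv,i)$ has state $i$, too. Conversely, under these conditions the legs and the chains of weight $M$ can all have cost zero.

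What remains are the links and the other three chains of each test $t(uv,i)$. By \Cref{lem:chain}\,b), with the best states of the inner switches, their cost is the expression in \Cref{lem:test}. Here $Z_1=B$ if and only if $x_u$ has state $1-i$, and $Z_2=B$ if and only if $x_v$ has state $1-i$. So the least cost of this test is $5$ if both $x_u$ and $x_v$ have state $1-i$, and $4$ otherwise. The two tests of $uv$ together cost $9$ if $x_u$ and $x_v$ have equal states, and $8$ if they do not.

The states of the variables $x_v$ define a cut of $\Gamma$, say of size $k$. We have shown that the configuration costs at least $9m-k$, and that every cut of size $k$ is realized with cost exactly $9m-k<M$. For a configuration of cost at least $M$, the bound $9m-k$ holds trivially. Hence, if $k^*$ is the size of a maximum cut,
\[\mu(Q)=9m-k^*.\]

Suppose we have a drawing of $G$ with at most $\alpha\crg(G)$ crossings, where $\alpha\ge1$. \Cref{lem:cost} gives a cut of size $k$ with $9m-k\le\alpha(9m-k^*+2/N)$. Since $m\le2k^*$,
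\[k\ \ge\ \alpha k^*-9(\alpha-1)m-\frac{2\alpha}{N}\ \ge\ \Bigl(18-17\alpha-\frac{2\alpha}{N}\Bigr)k^*.\]
If $\alpha<290/289$, then $18-17\alpha>16/17$. Taking $N$ above a constant depending on $\alpha$, we conclude by \Cref{thm:maxcut}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:edge}]
Let $\Gamma$ be an instance of Min-UnCut. Bipartite graphs are handled directly, so assume $\uncut(\Gamma)\ge1$. Let $Q$ be $\Gamma$ itself, with every vertex a variable and every edge twisted and of weight $1$. There are no tests, so $G=G(Q)$ has maximum degree $3$. By $(*)$, the graph $G-e$ is planar.

By \Cref{lem:chain}\,a), the least cost of a configuration with given states of the variables is twice the number of edges of $\Gamma$ whose ends have equal states. Thus $\mu(Q)=2\uncut(\Gamma)$. By \Cref{lem:cost}, a drawing with at most $\alpha\crg(G)$ crossings yields a bipartition with at most
\[\alpha\bigl(\uncut(\Gamma)+1/N\bigr)\le(\alpha+\alpha/N)\uncut(\Gamma)\]
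edges inside its parts. Choose $N\ge\alpha/\varepsilon$. The last sentence of the theorem follows from \Cref{thm:uncut}.
\end{proof}

\begin{proof}[Proof of \Cref{cor:anch}]
Take $G=G(Q)$ from the proof of \Cref{thm:one}, and let $f$ be the wire which crosses $e$. View the reference drawing on the sphere and delete a small open disk around the crossing. This leaves a plane graph $H$ in a disk, with the four cut ends $e',f',e'',f''$ on the boundary in this order. Let $A=(e',e'',f',f'')$, which differs from that order by one exchange.

An anchored drawing of $(H,A)$ extends to a drawing of a subdivision of $G$ with no new crossing: join $e'$ to $e''$ and $f'$ to $f''$ outside the disk.

Conversely, take a configuration of minimum cost. The wire $f$ has weight $M$, so its length is zero. Its ends therefore lie in one big face, and this face is incident with $e$. Choose a tiny disk centred on $e$. Repeat the drawing procedure of \Cref{lem:cost}, avoiding this disk, with $f$ replaced by two light edges which lead from the ends of $f$ to the boundary of the disk, in the order required by $A$. Both have length zero. The total light weight is still at most $2L\le N$, so the estimates of that proof are unchanged. Deleting the tiny disk gives $\cra(H,A)\le W(\mu(Q)+2/N)$.

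The calculation in the proof of \Cref{thm:one} now applies to $(H,A)$. The weights can be removed by passing to $H^\sharp$.
\end{proof}

\section{Conclusions}\label{sec:conclu}

One crossing between two weighted edges already makes the crossing number hard to approximate within some constant, and one crossed edge makes it hard within every constant. For simple graphs, the first statement applies to every minor-closed class that contains all graphs of crossing number one, and the second to every minor-closed class that contains all almost planar graphs. We have not tried to optimize the constant $290/289$.

We have not settled the unweighted almost planar case itself, a class which is not minor-closed. In our instances, each of the edges crossing in the reference drawing of \Cref{thm:one} must be heavy enough to outweigh all the tests together. A single edge of weight one would simply stay crossed.

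\begin{problem}
Is there a PTAS for $\crg(G+uv)$, where $G$ is planar and unweighted and has no bound on its degrees?
\end{problem}

The reductions of~\cite{CM13,H25} use the added edge to force two anchored planar graphs into the same disk, and in their optimal drawings neither graph crosses itself. Our crossovers, in contrast, rely on cheap self-crossings of a planar subgraph. This suggests the following question as a first step.

\begin{problem}
Let $(H,A)$ be a disjoint union of two anchored planar graphs. Does it always have an optimal anchored drawing in which neither of the two graphs crosses itself?
\end{problem}

Finally, \Cref{cor:classes} leaves only one family of minor-closed classes to be understood. A positive answer to the next problem would turn it into a dichotomy.

\begin{problem}
Does the crossing number have a PTAS on every class that excludes, as a minor, some graph of crossing number at most one? In particular, does it have one for graphs of bounded tree-width?
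\end{problem}

\end{document}
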